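\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\CC}{\widehat{\mathbb{C}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\begin{document}

\title{Discrete groups of rational matrices without finite quotients}
\author{Claude}
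\date{Autonomous unpublished manuscript}

\begin{abstract}
McKay and Serre asked whether a Zariski dense subgroup of $\SL_2(\Q)$ without non-trivial finite quotients has to be the whole group. We show that the corresponding statement is false for $\SL_n(\Q)$ for all $n\geq 4$, and for every isotropic simple group, in particular for $\SL_2$, over every number field that is not totally real. The counterexamples are discrete and locally free. They include fundamental groups of hyperbolic $3$-manifolds that have no finite covers. The case of $\SL_2(\Q)$ itself remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

A finitely generated linear group is residually finite, by a theorem of Malcev (\cite{Mal}). Much less is known about linear groups that have no non-trivial finite quotient, or that are even simple. They arise in birational geometry: Urech proved that the simple groups acting non-trivially by birational transformations on a complex rational surface are exactly the simple subgroups of $\PGL_3(\C)$, and he asked whether $\PSL_2(\Q)$ has a proper infinite simple subgroup (\cite[Theorem 1.1 and Question 1.1]{Ure}). As he points out, this belongs to a more general problem:

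\begin{question}[McKay, Serre {\cite[Problem 15.57]{Kou}}]\label{ms}
Let $\Gamma\subset\SL_2(\Q)$ be a Zariski dense subgroup without non-trivial finite quotients. Is $\Gamma=\SL_2(\Q)$?
\end{question}

The question makes sense for any simple algebraic group $G$ over a number field $K$. The obvious Zariski dense subgroups of $G(K)$ without finite quotients come from the rational points of $G$ and of its forms over subfields of $K$, and the problem is whether there are others. Our main result says that there almost always are. Recall that a group is {\it locally free} if all its finitely generated subgroups are free.

\begin{theorem}\label{mainthm}
Let $K$ be a number field and let $n\geq 2$. If $K$ is totally real, assume that $n\geq 4$. Then $\SL_n(K)$ contains a Zariski dense subgroup $\Gamma$ such that:
\begin{enumerate}
\item $\Gamma$ has no non-trivial finite quotient;
\item $\Gamma$ is locally free;
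\item $\Gamma$ is discrete in $\SL_n(\C)$ for some embedding $K\subset\C$.
\end{enumerate}
\end{theorem}

In particular, the analogue of Question \ref{ms} has a negative answer for $\SL_2(\Q(i))$ and for $\SL_4(\Q)$. Each of the properties (2) and (3) shows that $\Gamma$ is not one of the obvious examples.

The theorem rests on a result about Kleinian groups. We write $\PSL_2(K)=\SL_2(K)/\{\pm1\}$.

\begin{theorem}\label{kleinian}
Let $K\subset\C$ be a subfield that is not contained in $\R$. Every Schottky group in $\PSL_2(K)$ is contained in a subgroup $\Gamma\subset\PSL_2(K)$ such that:
\begin{enumerate}
\item $\Gamma$ is an increasing union of Schottky groups;
\item $\Gamma$ is discrete and its domain of discontinuity is non-empty;
\item for every $N\geq 1$, the group $\Gamma$ is generated by its $N$-th powers.
\end{enumerate}
\end{theorem}

By (3), the group $\Gamma$ has no non-trivial quotient of finite exponent, and hence no proper subgroup of finite index. Since $\Gamma$ is torsion-free, we obtain:

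\begin{corollary}\label{manifolds}
For every $n\geq3$ there is a complete hyperbolic $n$-manifold that is not simply connected and has no connected covering of finite degree greater than one.
\end{corollary}

Theorem \ref{mainthm} is a special case of the following statement. Denote by $\Spin(3,1)$ the restriction of scalars of $\SL_2$ from $\Q(i)$ to $\Q$; this is the spin group of the form $x^2+y^2+z^2-t^2$.

\begin{theorem}\label{general}
Let $G$ be a connected, absolutely almost simple algebraic group over a number field $K$. Assume that one of the following is true:
\begin{enumerate}
\item $K$ is not totally real and $G$ is isotropic over $K$;
\item there is a non-trivial homomorphism $\Spin(3,1)\to G$ defined over $K$.
\end{enumerate}
Then there is an archimedean place $v$ of $K$ such that $G(K)$ contains continuum many subgroups that are Zariski dense in $G$, discrete in $G(K_v)$, locally free, and without non-trivial finite quotients. Condition {\rm(2)} holds whenever $G$ is split and not of type $A_1$, $A_2$ or $G_2$.
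\end{theorem}

The closest earlier result that we know is due to Cremaschi and Souto, who constructed an infinite discrete group of isometries of $\h^3$ without non-trivial finite quotients (\cite{CS}). Theirs is an orbifold construction. Torsion of large order is not available to us, since finite subgroups of $\SL_n(K)$ have bounded order. Kleinian groups that are locally free but not free go back to Maskit (\cite{Mas65}, see also \cite{And}). Chains of tangent circles and the adjunction of roots to loxodromic elements are classical constructions (see \cite{Mas88}), and the passage from $\SL_2$ to larger groups is a ping-pong argument in the manner of Tits (\cite{Tits}). The new step is Theorem \ref{step}. It enlarges an arbitrary Schottky group, without deforming it and without extending its field of definition, so that all its elements become products of $N$-th powers.

We do not settle Question \ref{ms} itself, nor its analogue for $\SL_3(\Q)$, nor the question of Urech. Infinite discrete subgroups of $\SL_2(\R)$ and of $\SL_2(\Q_p)$ always have non-trivial finite quotients, so a counterexample in $\SL_2(\Q)$ would be non-discrete at every place. The existence of thin groups of this kind is related to open questions of Greenberg, Shalom and Benoist (see \cite{BFML}, \cite{Tso}).

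\section{Preliminaries}

The group $\PSL_2(\C)$ acts on the Riemann sphere $\CC$ and on the hyperbolic space $\h^3$. All discs in $\CC$ are round. A non-empty open set $D\subset\CC$ is {\it wandering} for a subgroup $H$ if $hD\cap D=\emptyset$ for all $h\in H\setminus\{1\}$. In this case $H$ is discrete and $D$ lies in its domain of discontinuity $\Omega(H)$.

\subsection{Loxodromic elements}\label{loxo}
Let $\zeta$ be a loxodromic element with attracting fixed point $a\in\C$ and repelling fixed point $b\in\C$. Define
\[
\psi_\zeta(z)=\frac{z-b}{z-a}.
\]
Then $\psi_\zeta\circ\zeta=e^{\lambda}\psi_\zeta$ for a unique $\lambda=\lambda(\zeta)$ with $\re\lambda>0$ and $-\pi<\im\lambda\leq\pi$. The translation length of $\zeta$ is $\re\lambda$, and $\tr^2\zeta-4=4\sinh^2(\lambda/2)$. A point of $\h^3$ at distance at most $R$ from the axis of $\zeta$ is moved by at most $|\lambda|\cosh R$.

\begin{lemma}\label{margulis}
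For every $R>0$ there exists $\mu>0$ with the following property. If $\xi,\xi'$ are non-commuting loxodromic elements of a discrete free subgroup of $\PSL_2(\C)$ and $|\lambda(\xi)|,|\lambda(\xi')|<\mu$, then their axes are at distance at least $R$.
\end{lemma}

\begin{proof}
The Margulis lemma (\cite[Theorem D.1.1]{BP}) provides $\mu_0>0$ such that, in any discrete group, the elements moving a given point by less than $\mu_0$ generate a virtually nilpotent group. Virtually nilpotent subgroups of free groups are cyclic. So we can take $\mu=\mu_0/\cosh R$.
\end{proof}

\subsection{Schottky groups}
A {\it Schottky group} is a group generated by elements $x_1,\dots,x_g$, where $g\geq 1$, for which there are $2g$ disjoint closed Jordan domains $\Delta_i^\pm$ such that $x_i$ maps $\CC\setminus\Delta_i^-$ onto the interior of $\Delta_i^+$. It is free on the $x_i$ and {\it purely loxodromic}, i.e.\ all its non-trivial elements are loxodromic. We need the converse:

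\begin{theorem}[Maskit, \cite{Mas67}]\label{maskit}
A non-trivial, finitely generated, free and purely loxodromic subgroup of $\PSL_2(\C)$ with non-empty domain of discontinuity is a Schottky group.
\end{theorem}

\begin{lemma}\label{annuli}
Let $H=\langle x_1,\dots,x_g\rangle$ be a Schottky group as above, and let $D$ be an open disc whose closure lies in a wandering open disc. There are a strip $\Sigma=\{|\im u|<r\}$ and holomorphic maps $\varphi_i\colon\Sigma\to\Omega(H)\setminus H\overline{D}$, for $1\leq i\leq g$, such that for $h\in H$ one has
\[
h\varphi_i(u)=\varphi_{i'}(u')\iff i=i',\ u'=u+m\text{ and }h=x_i^m\text{ for some }m\in\Z.
\]
\end{lemma}

\begin{proof}
The Riemann surface $\Omega(H)/H$ is obtained from the common exterior of the $\Delta_i^\pm$ by gluing its boundary curves in pairs. In this common exterior, join a point of $\partial\Delta_i^-$ to its image under $x_i$ by a simple arc, the $g$ arcs being disjoint. They project to disjoint simple closed curves. The disc $\overline D$ embeds in $\Omega(H)/H$, so after an isotopy the curves miss its image. They then have disjoint annular neighborhoods that miss this image and are biholomorphic to $\Sigma/\Z$ for a small $r$. The $\varphi_i$ are suitable lifts to $\Omega(H)$ of the parametrizations of these annuli.
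\end{proof}

\subsection{Ping-pong}
We will use the following lemma twice.

\begin{lemma}\label{pingpong}
Let $H\subset\PSL_2(\C)$ be a subgroup, let $\mathcal U$ be an $H$-invariant family of pairwise disjoint non-empty compact subsets of $\CC$, and let $D$ be a non-empty open set that meets none of them. Let $\gamma=s_1\cdots s_mh$, where $m\geq1$, $h\in H$ and $s_l\in\PSL_2(\C)$. Assume that there are $U_l^\pm\in\mathcal U$ such that
\[
s_l(\CC\setminus U_l^-)\subset\inte U_l^+\quad(1\leq l\leq m),\qquad U_{l+1}^+\neq U_l^-\quad(1\leq l<m).
\]
Then $\gamma D\subset\inte U_1^+$. If moreover $hU_1^+\neq U_m^-$, then $\gamma$ is loxodromic.
\end{lemma}

\begin{proof}
By induction, $s_1\cdots s_m$ maps $\CC\setminus U_m^-$ into $\inte U_1^+$. This applies to $hD$, and in the second case to $hU_1^+$. A M\"obius transformation that maps a non-empty proper compact subset of $\CC$ into its own interior is loxodromic.
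\end{proof}

\subsection{Products of two powers}
A subfield $K\subset\C$ that is not contained in $\R$ is dense in $\C$. Since $\SL_2(\C)$ is generated by elementary matrices, $\SL_2(K)$ is then dense in $\SL_2(\C)$. The next lemma is the only arithmetic ingredient of Theorem \ref{kleinian}.

\begin{lemma}\label{rational}
Let $K\subset\C$ be a dense subfield and $N\geq1$. Let $Y,Z\in\SL_2(\C)$ be loxodromic without a common fixed point, and let $A_n\in\SL_2(K)$ converge to $A=Y^NZ^N$. Then, for large $n$, there are $Y_n,Z_n\in\SL_2(K)$ such that $Y_n^NZ_n^N=A_n$, $Y_n\to Y$ and $Z_n\to Z$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be the eigenvalues of modulus greater than $1$ of $Y$ and $Z$. Write $Y=s\Pi+s^{-1}(1-\Pi)$, where $\Pi$ is a projector onto a line $\C e$. Put $\tau=\tr(\Pi A)$. The equation $\tr(Y^{-N}A)=t^N+t^{-N}$ is equivalent to
\begin{equation}\label{tau}
\tau=\frac{s^N\tr A-t^N-t^{-N}}{s^N-s^{-N}}.
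\end{equation}
We have $\Pi Ae=\tau e$. The vector $e$ is not an eigenvector of $A$, since it is not an eigenvector of $Z^N$. So $Ae-\tau e$ spans the kernel of $\Pi$.

Choose $s_n,t_n\in K$ and $e_n\in K^2$ converging to $s,t$ and $e$. Define $\tau_n$ from $s_n,t_n,A_n$ by \eqref{tau}, and let $\Pi_n$ be the projector onto $\C e_n$ whose kernel is spanned by $A_ne_n-\tau_ne_n$. Then $\tr(\Pi_nA_n)=\tau_n$, and $Y_n=s_n\Pi_n+s_n^{-1}(1-\Pi_n)$ lies in $\SL_2(K)$ and converges to $Y$. The matrix $Y_n^{-N}A_n$ has the distinct eigenvalues $t_n^{\pm N}\in K$ and converges to $Z^N$. We let $Z_n$ be the matrix with the same eigenlines and the eigenvalues $t_n^{\pm1}$.
\end{proof}

\section{Enlarging a Schottky group}\label{enlarge}

The goal of this section is the following result:

\begin{theorem}\label{step}
Let $K\subset\C$ be a dense subfield, $H\subset\PSL_2(K)$ a Schottky group and $N\geq2$. Let $D$ be an open disc whose closure lies in a wandering open disc for $H$. Then there is a Schottky group $H'\subset\PSL_2(K)$ such that $D$ is wandering for $H'$ and every element of $H$ is a product of $N$-th powers of elements of $H'$.
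\end{theorem}

In Section \ref{chains} we use a chain of small tangent discs to write each generator of $H$ as a product of parabolic elements. In Section \ref{opening} we open the tangencies, which turns these factors into loxodromic elements with very short translation length. Seen from the axis of one of them, the orbit of $D$ lies in a narrow wedge. This leaves room for an $N$-th root that turns the wedge by $2\pi/N$. We adjoin all these roots in Section \ref{roots} and make them rational in Section \ref{proofstep}.

We fix $H$, $D$ and $N$, as well as Schottky generators $x_1,\dots,x_g$ of $H$. After conjugation in $\PSL_2(K)$ we may assume that $\infty\in D$. The same construction is carried out for each generator $x_i$, and we omit the index $i$ when only one generator is involved.

\subsection{Chains of discs}\label{chains}

\begin{lemma}\label{chain}
There are an integer $k\geq2$ and, for $1\leq i\leq g$ and $j\in\Z$, parabolic elements $P_{i,j}$, closed discs $B_{i,j}^\pm\subset\C$ and points $v_{i,j},w_{i,j}$ with the following properties:
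\begin{enumerate}
\item $P_{j+k}=xP_jx^{-1}$, $B^\pm_{j+k}=xB_j^\pm$, $v_{j+k}=xv_j$ and $w_{j+k}=xw_j$.
\item $P_j$ maps $\CC\setminus B_j^-$ onto $\inte B_j^+$, fixes $w_j$ and sends $v_{j-1}$ to $v_j$.
\item $B_j^-\cap B_j^+=\{w_j\}$ and $B_j^+\cap B_{j+1}^-=\{v_j\}$. Apart from these tangencies and their images under $H$, the discs $hB_{i,j}^\pm$, where $h\in H$, $1\leq i\leq g$ and $1\leq j\leq k$, are pairwise disjoint.
\item These discs do not meet $HD$. Each point of tangency has a neighborhood that meets neither $HD$ nor any of the discs other than the two containing it.
\item $Q=x^{-1}P_k\cdots P_1$ is parabolic and fixes $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_i$ be given by Lemma \ref{annuli}. It is injective and takes its values in $\C$. Let $k$ be large and put $v_j=\varphi(j/k)$ and $u_j=\varphi'(j/k)$. Then $xv_j=v_{j+k}$ and $x'(v_j)u_j=u_{j+k}$.

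For $1\leq j\leq k$, let $r_j$ be the square root of $u_j/u_{j-1}$ that is close to $1$, and put
\[
w_j=\frac{v_j+r_jv_{j-1}}{1+r_j}.
\]
Let $P_j$ be the parabolic element that fixes $w_j$ and sends $v_{j-1}$ to $v_j$. It is a translation in the coordinate $1/(z-w_j)$, so
\begin{equation}\label{derivative}
P_j'(v_{j-1})=\Big(\frac{v_j-w_j}{v_{j-1}-w_j}\Big)^2=r_j^2=\frac{u_j}{u_{j-1}}.
\end{equation}
Let $B_j^-$ be the closed disc that has $v_{j-1}$ and $w_j$ on its boundary and $u_{j-1}$ as an inward normal vector at $v_{j-1}$. Put $B_j^+=P_j(\CC\setminus\inte B_j^-)$, and extend the definitions to all $j\in\Z$ by (1). Then (2) holds. By \eqref{derivative}, the vector $u_j$ is an outward normal of $B_j^+$ at $v_j$, so $B_j^+$ and $B_{j+1}^-$ are tangent at $v_j$. Since $P_j'(w_j)=1$, the discs $B_j^-$ and $B_j^+$ are tangent at $w_j$.

Now let $k\to\infty$ and use the coordinate $k(z-v_{j-1})/u_{j-1}$. Uniformly in $1\leq j\leq k$, the points $v_{j-1},w_j,v_j$ converge to $0,\frac12,1$, and $P_j$ converges to the map $P$ given by
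\[
\frac1{P(z)-1/2}=\frac1{z-1/2}+4.
\]
Hence $B_j^-$ and $B_j^+$ converge to the discs with diameters $[0,\frac12]$ and $[\frac12,1]$. So, for large $k$, the discs $B_j^\pm$ lie in $\varphi(\Sigma)$, and their preimages under $\varphi$ are at Hausdorff distance $o(1/k)$ from the discs with diameters
\[
\Big[\frac{j-1}k,\frac{j-1/2}k\Big]\quad\text{and}\quad\Big[\frac{j-1/2}k,\frac jk\Big].
\]
By periodicity this holds for all $j\in\Z$. Therefore consecutive discs of the chain are externally tangent and all other pairs are disjoint. Together with Lemma \ref{annuli}, this gives (3) and (4).

Finally, $Q$ fixes $v_0$, and $Q'(v_0)=1$ by \eqref{derivative}. It is not the identity, because (2) and (3) show that $Q(\infty)\in B_0^+$. This proves (5).
\end{proof}

We fix $k$ and these data for the rest of Section \ref{enlarge}.

\subsection{Opening the tangencies}\label{opening}

Let $\epsilon>0$ be small. For $1\leq j\leq k$, let $\sigma_{i,j}$ be the homothety of ratio $1-\epsilon$ about the center of $B_{i,j}^+$. Fix a Riemannian metric on $\PSL_2(\C)$. We call a tuple $(p_{i,j})$, where $1\leq i\leq g$ and $1\leq j\leq k$, {\it admissible} if each $p_{i,j}$ is at distance less than $\epsilon^2$ from $\sigma_{i,j}P_{i,j}$. In what follows, $(p_{i,j})$ is any admissible tuple. The letters $c$ and $C$ denote positive constants that depend neither on $\epsilon$ nor on the tuple, and all limits as $\epsilon\to0$ are uniform in the tuple.

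Put $p_{j+k}=xp_jx^{-1}$ for all $j\in\Z$, and define
\[
E_j^-=B_j^-,\qquad E_j^+=p_j(\CC\setminus\inte E_j^-),\qquad q=x^{-1}p_k\cdots p_1.
\]
For small $\epsilon$ the disc $E_j^+$ lies in $B_j^+$, and for $0\leq j\leq k$ its distance from $\partial B_j^+$ is at least $c\epsilon$. Every tangency in Lemma \ref{chain} involves a translate of some $B_{i,j}^+$. Hence the family $\mathcal E$ of all the discs $hE_{i,j}^\pm$, with $h\in H$ and $1\leq j\leq k$, consists of pairwise disjoint discs. Let $M$ be the group generated by $H$ and the $p_{i,j}$.

\begin{lemma}\label{groupM}
The group $M$ is purely loxodromic and freely generated by the $x_i$ and the $p_{i,j}$ with $1\leq j\leq k$. The disc $D$ is wandering for $M$, and every point of $MD$ lies in $HD$ or in the interior of a disc of $\mathcal E$.
\end{lemma}

\begin{proof}
In the abstract free group on these generators, call {\it letters} the elements $s=hp_{i,j}^{\pm1}h^{-1}$ with $h\in H$. Put $U^+(s)=hE_{i,j}^\pm$ and $U^-(s)=U^+(s^{-1})$. Then $s$ maps $\CC\setminus U^-(s)$ onto $\inte U^+(s)$, and different letters have different discs $U^+(s)$.

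Write an element $\gamma\notin H$ as $s_1\cdots s_mh$ with $m\geq 1$ minimal. Then $s_{l+1}\neq s_l^{-1}$, so by Lemma \ref{pingpong} the set $\gamma D$ lies in the interior of a disc of $\mathcal E$. This proves everything except that $M$ is purely loxodromic.

Assume that $\gamma$ is not conjugate into $H$, and choose it in its conjugacy class with $m$ minimal. Then $hs_1h^{-1}\neq s_m^{-1}$. Indeed, for $m=1$ this follows by looking at exponent sums, and for $m\geq2$ the element $s_1^{-1}\gamma s_1$ would otherwise have a shorter expression. So $\gamma$ is loxodromic, by Lemma \ref{pingpong}.
\end{proof}

Let $\mathcal Z\subset M$ be the finite set consisting of the $q_i$ and of the $p_{i,j}$ with $1\leq j\leq k$. For $\zeta\in\mathcal Z$ we put $\tau_\zeta=v_{i,0}$ if $\zeta=q_i$, and $\tau_\zeta=w_{i,j}$ if $\zeta=p_{i,j}$.

\begin{lemma}\label{short}
Let $\zeta\in\mathcal Z$. As $\epsilon\to0$, both fixed points of $\zeta$ converge to $\tau_\zeta$, and
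\[
c\sqrt\epsilon\leq\re\lambda(\zeta)\leq|\lambda(\zeta)|\leq C\sqrt\epsilon.
\]
\end{lemma}

\begin{proof}
The element $\zeta$ is at distance $O(\epsilon)$ from the parabolic element $Q$ or $P_j$, whose fixed point is $\tau_\zeta$. This gives the first claim, as well as $\tr^2\zeta-4=O(\epsilon)$, from which the upper bound follows.

Let $(E^-,E^+)$ be $(E_1^-,E_0^+)$ if $\zeta=q$, and $(E_j^-,E_j^+)$ if $\zeta=p_j$. In both cases $\zeta$ maps $\CC\setminus E^-$ into $E^+$. So its repelling fixed point lies in $\inte E^-$ and its attracting fixed point lies in $\inte E^+$. The axis of $\zeta$ crosses the two hyperbolic planes bounded by $\partial E^\pm$, and $\re\lambda(\zeta)$ is at least the distance $d$ between these planes. If $r_\pm$ are the radii of $E^\pm$ and $\ell$ is the distance between their centers, then $\ell\geq r_-+r_++c\epsilon$ and
\[
\cosh d-1=\frac{\ell^2-(r_-+r_+)^2}{2r_-r_+}.
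\]
The lower bound follows.
\end{proof}

For $\zeta\in\mathcal Z$ and $\lambda=\lambda(\zeta)$ we define a real linear form $\kappa_\zeta$ on $\C$, and an angular coordinate $\vartheta_\zeta$ on the complement of the fixed points of $\zeta$, by
\[
\kappa_\zeta(u)=\im u-\frac{\im\lambda}{\re\lambda}\re u,\qquad
\vartheta_\zeta(z)=\kappa_\zeta\big(\log\psi_\zeta(z)\big)\in\R/2\pi\Z.
\]
Since $\kappa_\zeta(2\pi\sqrt{-1})=2\pi$ and $\kappa_\zeta(\lambda)=0$, the function $\vartheta_\zeta$ is well defined, continuous and $\zeta$-invariant. We write $|\vartheta_\zeta(z)|$ for its distance to $0$ in $\R/2\pi\Z$. Lemma \ref{short} implies
\begin{equation}\label{slope}
|\kappa_\zeta(u)|\leq C|u|.
\end{equation}

\begin{lemma}\label{wedge}
The number $\delta=\sup\{|\vartheta_\zeta(z)|\mid\zeta\in\mathcal Z,\ z\in MD\}$ tends to $0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The set $MD$ contains no fixed point of $\zeta$, since $D$ is wandering. We claim that every $\langle\zeta\rangle$-orbit in $MD$ contains a point at spherical distance at least $c$ from $\tau_\zeta$. On the set of such points $\psi_\zeta$ converges uniformly to $1$, by Lemma \ref{short}. So the claim, \eqref{slope} and the $\zeta$-invariance of $\vartheta_\zeta$ imply the lemma.

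By Lemma \ref{groupM}, no point $z\in MD$ lies on the boundary of a disc of $\mathcal E$. Hence
\begin{equation}\label{flip}
z\in E_j^-\iff p_jz\notin E_j^+.
\end{equation}
Moreover, by Lemma \ref{groupM} and Lemma \ref{chain}(4), for $0\leq j\leq k$ a point of $MD$ outside $E_j^-\cup E_j^+$ is at distance at least $c$ from $w_j$. In the same way, a point of $MD$ outside $E_j^+\cup E_{j+1}^-$ is at distance at least $c$ from $v_j$.

Let $z\in MD$ and assume first that $\zeta=p_j$. We have $\zeta^nz\in E_j^-$ for $n\ll0$ and $\zeta^nz\notin E_j^-$ for $n\gg0$. Choose $n$ with $\zeta^{n-1}z\in E_j^-$ and $\zeta^nz\notin E_j^-$. By \eqref{flip}, the point $\zeta^nz$ lies outside $E_j^-\cup E_j^+$, which proves the claim in this case.

Assume now that $\zeta=q$. Define points $z_j\in MD$, for $j\in\Z$, by $z_0=z$ and $z_j=p_jz_{j-1}$. Then
\begin{equation}\label{periodic}
z_{nk+l}=x^np_l\cdots p_1q^nz\qquad(n\in\Z,\ 0\leq l<k).
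\end{equation}
We have $q^nz\in E_1^-$ for $n\ll0$ and $q^nz\notin E_1^-$ for $n\gg0$. So $z_{nk}\in E_{nk+1}^-$ for $n\ll0$, but not for $n\gg0$. Hence there is a $j$ with $z_{j-1}\in E_j^-$ and $z_j\notin E_{j+1}^-$. By \eqref{flip}, the point $z_j$ lies outside $E_j^+\cup E_{j+1}^-$. Write $j=nk+l$ with $0\leq l<k$. By \eqref{periodic}, the point $p_l\cdots p_1q^nz$ lies outside $E_l^+\cup E_{l+1}^-$, so it is at distance at least $c$ from $v_l$. As $\epsilon\to0$, the map $p_l\cdots p_1$ converges to $P_l\cdots P_1$, which sends $v_0$ to $v_l$. Therefore $q^nz$ stays at a uniformly positive distance from $v_0$.
\end{proof}

\subsection{Adjoining roots}\label{roots}

For $\zeta\in\mathcal Z$, let $y_\zeta$ be the loxodromic element defined by
\[
\psi_\zeta\circ y_\zeta=e^{(\lambda(\zeta)+2\pi\sqrt{-1})/N}\,\psi_\zeta.
\]
Then $y_\zeta^N=\zeta$ and $\vartheta_\zeta\circ y_\zeta=\vartheta_\zeta+2\pi/N$.

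Let $\mathcal X$ be the set of all $M$-conjugates of elements of $\mathcal Z$. Each $\zeta\in\mathcal Z$ belongs to a free basis of $M$, so its centralizer in $M$ is $\langle\zeta\rangle$. The elements of $\mathcal Z$ and their inverses have pairwise different images in the abelianization of $M$. It follows that two different elements of $\mathcal X$ never commute, and that for $\xi=m\zeta m^{-1}$, with $m\in M$ and $\zeta\in\mathcal Z$, the objects
\[
y_\xi=my_\zeta m^{-1},\qquad\vartheta_\xi=\vartheta_\zeta\circ m^{-1},\qquad\kappa_\xi=\kappa_\zeta
\]
depend only on $\xi$. Let $U_\xi$ be the complement in $\CC$ of the open wedge $\{|\vartheta_\xi|<\pi/N\}$. It is a compact set containing the fixed points of $\xi$. We have $mU_\xi=U_{m\xi m^{-1}}$ for $m\in M$, and
\begin{equation}\label{turn}
y_\xi^n(\CC\setminus U_\xi)\subset\inte U_\xi\qquad\text{if $N$ does not divide $n$}.
\end{equation}

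\begin{lemma}\label{disjoint}
For small $\epsilon$, the sets $U_\xi$, where $\xi\in\mathcal X$, are pairwise disjoint and do not meet $D$.
\end{lemma}

\begin{proof}
We have $|\vartheta_\xi|\leq\delta$ on $MD$ for every $\xi\in\mathcal X$. So the second claim follows from Lemma \ref{wedge}.

Let $\xi\neq\xi'$ be in $\mathcal X$. By Lemma \ref{margulis} and Lemma \ref{short}, the distance between their axes tends to infinity as $\epsilon\to0$, uniformly in $\xi$ and $\xi'$. Choose a coordinate $z$ on $\CC$ in which $\xi$ fixes $0$ and $\infty$, and $\xi'$ fixes $1$ and $1+\eta$. Then $\eta\to0$ uniformly. The fixed points of $\xi$ and $\xi'$ lie in the closure of $MD$, so $|\vartheta_\xi(1)|\leq\delta$ and $|\vartheta_{\xi'}(\infty)|\leq\delta$. In this coordinate,
\[
\vartheta_\xi(z)=\vartheta_\xi(1)\pm\kappa_\xi(\log z),\qquad
\vartheta_{\xi'}(z)=\vartheta_{\xi'}(\infty)\pm\kappa_{\xi'}\Big(\log\Big(1-\frac{\eta}{z-1}\Big)\Big).
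\]
By \eqref{slope}, we have $|\vartheta_\xi(z)|\leq\delta+C|\eta|^{1/2}$ if $|z-1|\leq|\eta|^{1/2}$, and $|\vartheta_{\xi'}(z)|\leq\delta+C|\eta|^{1/2}$ for all other $z\in\CC$. For small $\epsilon$ this bound is less than $\pi/N$, so no point lies in both $U_\xi$ and $U_{\xi'}$.
\end{proof}

\begin{lemma}\label{newgroup}
For small $\epsilon$, the group $H'$ generated by the $y_\zeta$, where $\zeta\in\mathcal Z$, is a Schottky group for which $D$ is wandering. Every element of $H$ is a product of $N$-th powers of elements of $H'$.
\end{lemma}

\begin{proof}
Write $y_i=y_{q_i}$ and $y_{i,j}=y_{p_{i,j}}$. Then
\begin{equation}\label{relation}
p_{i,j}=y_{i,j}^N,\qquad x_i=y_{i,k}^N\cdots y_{i,1}^N\,y_i^{-N}.
\end{equation}
This proves the last claim and shows that $M\subset H'$.

Let $L$ be the abstract group obtained from $M$ by adjoining generators $y_\zeta$ with the relations $y_\zeta^N=\zeta$. Since $M$ is free on the $x_i$ and the $p_{i,j}$, and since the new relations are equivalent to \eqref{relation}, the group $L$ is free on the $y_\zeta$. The natural surjection $L\to H'$ is the identity on $M$, and the elements $y_\xi$ are well defined in $L$ for all $\xi\in\mathcal X$.

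By moving elements of $M$ to the right, we can write any $\gamma\in L\setminus M$ as
\[
\gamma=y_{\xi_1}^{n_1}\cdots y_{\xi_m}^{n_m}h,\qquad m\geq1,\ \xi_l\in\mathcal X,\ h\in M.
\]
If $m$ is minimal, then no $n_l$ is divisible by $N$ and $\xi_l\neq\xi_{l+1}$. By \eqref{turn} and Lemma \ref{disjoint}, we can apply Lemma \ref{pingpong} to the group $M$ and the sets $U_l^\pm=U_{\xi_l}$. We obtain $\gamma D\cap D=\emptyset$. So $L\to H'$ is an isomorphism and $D$ is wandering for $H'$.

Assume that $\gamma$ is not conjugate into $M$, and choose it in its conjugacy class with $m$ minimal. If $h\xi_1h^{-1}\neq\xi_m$, then $\gamma$ is loxodromic by Lemma \ref{pingpong}. If $h\xi_1h^{-1}=\xi_m$, then $m=1$, since otherwise conjugation by $y_{\xi_1}^{-n_1}$ would shorten the expression. In this case $h\in\langle\xi_1\rangle$, so $\gamma$ is a non-trivial power of $y_{\xi_1}$ and is again loxodromic. Together with Lemma \ref{groupM}, this shows that $H'$ is purely loxodromic. By Theorem \ref{maskit}, it is a Schottky group.
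\end{proof}

\subsection{Proof of Theorem \ref{step}}\label{proofstep}
Fix $\epsilon$ so small that, for all admissible tuples, Lemmas \ref{disjoint} and \ref{newgroup} hold and $|\lambda(\zeta)|<\pi$ for all $\zeta\in\mathcal Z$. It remains to find an admissible tuple for which all the $y_\zeta$ lie in $\PSL_2(K)$.

We start from the tuple $p_{i,j}=\sigma_{i,j}P_{i,j}$ and rewrite \eqref{relation} as
\[
y_i^N\,(y_{i,1}^{-1})^N=x_i^{-1}y_{i,k}^N\cdots y_{i,2}^N.
\]
By Lemma \ref{disjoint}, the loxodromic elements $y_i$ and $y_{i,1}$ have no common fixed point. Approximate $y_{i,2},\dots,y_{i,k}$ by elements $y'_{i,2},\dots,y'_{i,k}$ of $\PSL_2(K)$. Since $x_i\in\PSL_2(K)$, the right hand side is then replaced by a nearby element of $\PSL_2(K)$. Lemma \ref{rational}, applied to lifts to $\SL_2(\C)$, yields $y_i',y'_{i,1}\in\PSL_2(K)$, as close to $y_i,y_{i,1}$ as we wish, such that the equation continues to hold.

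If the approximation is good enough, the tuple $p'_{i,j}=(y'_{i,j})^N$ is admissible, and its elements $q_i'$ are equal to $(y_i')^N$. Near a loxodromic element $\zeta$ with $|\lambda(\zeta)|<\pi$, the $N$ different $N$-th roots depend continuously on the element, and so does the distinguished root $y_\zeta$. Hence $y'_{i,j}=y_{p'_{i,j}}$ and $y_i'=y_{q_i'}$. Lemma \ref{newgroup} for the tuple $(p'_{i,j})$ now gives the group $H'$.
\qed

\section{Proof of Theorems \ref{mainthm}, \ref{kleinian} and \ref{general}}

\subsection{Kleinian groups}

\begin{proof}[Proof of Theorem \ref{kleinian}]
Let $H_1\subset\PSL_2(K)$ be a Schottky group. Choose open discs $D_1\supset D_2\supset\cdots$, all containing a fixed open disc $D$, such that $D_1$ is wandering for $H_1$ and $\overline{D_{n+1}}\subset D_n$. By Theorem \ref{step} there are Schottky groups $H_1\subset H_2\subset\cdots$ in $\PSL_2(K)$ such that $D_n$ is wandering for $H_n$ and every element of $H_{n-1}$ is a product of $n!$-th powers of elements of $H_n$. Let $\Gamma$ be their union. Then $D$ is wandering for $\Gamma$, which gives (2). Given $N$, each element of $\Gamma$ lies in $H_{n-1}$ for some $n\geq N$, so it is a product of $N$-th powers.
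\end{proof}

Corollary \ref{manifolds} follows by taking $\h^n/\Gamma$, where $\PSL_2(\C)$ acts on $\h^n$ preserving a totally geodesic copy of $\h^3$.

\begin{lemma}\label{lift}
The group $\Gamma$ is the isomorphic image of a subgroup of $\SL_2(K)$.
\end{lemma}

\begin{proof}
Let $S$ be the subgroup generated by the squares in the preimage of $\Gamma$ in $\SL_2(K)$. It surjects onto $\Gamma$, since $\Gamma$ is generated by squares. As $H_n$ is free, its preimage is isomorphic to $H_n\times\{\pm1\}$, and in this group $-1$ is not a product of squares. Hence $-1\notin S$.
\end{proof}

\subsection{Larger algebraic groups}

\begin{lemma}\label{freeproduct}
Let $\mathcal G$ be a closed subgroup of $\operatorname{GL}(V)$, where $V$ is a finite dimensional real vector space, and let $\rho\colon\SL_2(\C)\to\mathcal G$ be a non-trivial continuous homomorphism. Let $S\subset\SL_2(\C)$ be a subgroup and $D$ an open disc such that $sD\cap D=\emptyset$ for all $s\in S\setminus\{1\}$. For every $r\geq1$ there are non-empty open sets $T_1,\dots,T_r\subset\mathcal G$ with the following property: for all $t_j\in T_j$, the homomorphism $S*F_r\to\mathcal G$ given by $\rho$ and by $t_1,\dots,t_r$ is injective with discrete image.
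\end{lemma}

\begin{proof}
Decompose $V$ into weight spaces for the matrices $a_u=\operatorname{diag}(e^u,e^{-u})$, where $u\in\R$. Let $V_\infty$ be the space of highest weight and $W_0$ the sum of the other weight spaces. They are invariant under the stabilizers of $\infty$ and of $0$ respectively. So we can define $V_{\gamma\infty}=\rho(\gamma)V_\infty$ and $W_{\gamma0}=\rho(\gamma)W_0$ for $\gamma\in\SL_2(\C)$. As $\rho$ is non-trivial and $\SL_2(\C)$ is doubly transitive on $\CC$, we have
\[
V_z\subset W_z,\qquad V=V_z\oplus W_{z'}\quad\text{for }z\neq z'.
\]
As $u\to+\infty$, the map $\rho(a_u)$ pushes every compact subset of $\p(V)\setminus\p(W_0)$ uniformly towards $\p(V_\infty)$.

Choose a set $Z=\{z_0,z_1^\pm,\dots,z_r^\pm\}$ of $2r+1$ points of $D$. The union of the $\p(V_z)$ with $z\notin D$ is compact. Let $Y$ be a compact neighborhood of it that misses $\p(W_z)$ for all $z\in Z$. For $z\in Z$, let $X_z$ be a small compact neighborhood of $\p(V_z)$. We may assume that the $X_z$ and $Y$ are pairwise disjoint, and that $X_z$ misses $\p(W_{z'})$ for all $z'\in Z\setminus\{z\}$.

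We claim that $\rho(s)X_z\subset Y$ for all $s\in S\setminus\{1\}$, if $X_z$ is small enough. Otherwise there are $s_n\in S\setminus\{1\}$ and points $e_n\to e\in\p(V_z)$ with $\rho(s_n)e_n\notin Y$. If $s_n=s$ for infinitely many $n$, this contradicts $\rho(s)e\in\p(V_{sz})$ and $sz\notin D$. So, as $S$ is discrete, we may assume that $s_n=k_na_{u_n}l_n$, where $u_n\to+\infty$ and where $k_n\to k$ and $l_n\to l$ in $\operatorname{SU}(2)$. Put $\alpha=k\infty$ and $\beta=l^{-1}0$. Then $s_nw\to\alpha$ for $w\neq\beta$, and $s_n^{-1}w\to\beta$ for $w\neq\alpha$. Taking $w\in D$, we see that $\alpha,\beta\notin D$. Hence $e\notin\p(W_\beta)$, and $\rho(s_n)e_n$ accumulates only on $\p(V_\alpha)\subset\inte Y$. This contradiction proves the claim.

Let $T_j$ be the set of all $t\in\mathcal G$ such that, for both signs,
\[
t^{\pm1}\Big(Y\cup\bigcup_{z\in Z\setminus\{z_j^\mp\}}X_z\Big)\subset\inte X_{z_j^\pm}.
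\]
This set is open. It contains $\rho(\gamma a_u\gamma^{-1})$ for large $u$, where $\gamma\infty=z_j^+$ and $\gamma0=z_j^-$. Let $t_j\in T_j$. By induction on the length, a non-trivial reduced word of $S*F_r$ maps $X_{z_0}$ into $Y$ if its leftmost letter lies in $S$, and into $X_{z_j^\pm}$ if its leftmost letter is $t_j^{\pm1}$. So every non-trivial element moves $X_{z_0}$ off itself, which proves the lemma.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{general}]
In case (1), let $v$ be a complex place and put $K_0=K\subset K_v=\C$. Since $G$ is isotropic, the Jacobson--Morozov theorem gives a non-trivial homomorphism $\SL_2\to G$ over $K$. In case (2), let $v$ be any archimedean place and put $K_0=\Q(i)$. The groups of rational and of real points of $\Spin(3,1)$ are $\SL_2(K_0)$ and $\SL_2(\C)$. In both cases we obtain a non-trivial continuous homomorphism $\rho\colon\SL_2(\C)\to G(K_v)$ that maps $\SL_2(K_0)$ into $G(K)$.

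Apply Theorem \ref{kleinian} over $K_0$ to the Schottky group generated by $z\mapsto4z$, and let $S\subset\SL_2(K_0)$ be the lift given by Lemma \ref{lift}. The group $S$ is infinite and locally free, it has no non-trivial finite quotient, and it has a wandering disc. Let $T_1,\dots,T_r\subset G(K_v)$ be given by Lemma \ref{freeproduct}, with $r=\dim G$.

The group $G(K)$ is dense in $G(K_v)$, because connected linear algebraic groups satisfy weak approximation at the archimedean places (\cite[Theorem 7.7]{PR}). So each $T_j\cap G(K)$ is Zariski dense in $G$. Choose $t_1\in T_1\cap G(K)$; it has infinite order. Assume that $t_1,\dots,t_j$ are chosen, and let $G_j$ be the neutral component of the Zariski closure of $\langle t_1,\dots,t_j\rangle$. If $G_j\neq G$, then $G_j$ is not normal in $G$, and we choose $t_{j+1}\in T_{j+1}\cap G(K)$ outside its normalizer. This forces $\dim G_{j+1}>\dim G_j$. If $G_j=G$, we choose any $t_{j+1}\in T_{j+1}\cap G(K)$. The group $F=\langle t_1,\dots,t_r\rangle$ is then Zariski dense. Identifying $S$ with $\rho(S)$, we have $\langle S,F\rangle=S*F$, and this subgroup of $G(K)$ is locally free and discrete in $G(K_v)$.

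For a subset $I\subset F$, let $\Gamma_I$ be the group generated by the conjugates $fSf^{-1}$ with $f\in I$. It has no non-trivial finite quotient, since none of these conjugates has one. In particular, its Zariski closure is connected. The closure of $\Gamma_F$ is infinite and normalized by $F$, so it is equal to $G$. By considering dimensions, we find a finite set $I_0\subset F$ such that $\Gamma_{I_0}$ is Zariski dense. The group $\Gamma_F$ is the free product of the groups $fSf^{-1}$, so different subsets $I$ give different groups $\Gamma_I$. The groups $\Gamma_I$ with $I\supset I_0$ have all the required properties.

It remains to prove the last statement. The group $\Spin(3,1)$ preserves the real part of the determinant form on $\Q(i)^2$, so it embeds over $\Q$ into $\Sp_4\subset\SL_4$. A connected Dynkin diagram other than $A_1$, $A_2$ and $G_2$ has a subdiagram of type $C_2$ or $A_3$. Hence a split group of such a type receives a homomorphism with finite kernel from $\Sp_4$ or $\SL_4$, and it satisfies (2).
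\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $K$ is not totally real, $\SL_n$ satisfies condition (1) of Theorem \ref{general} for all $n\geq2$. If $n\geq4$, it satisfies condition (2) over every number field.
\end{proof}

\end{document}
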